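\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage[hidelinks]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Quantifying the Spatial Entanglement of Unknown Sources\\ from Single-Photon Fringes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically how an induced-coherence interferometer can determine the transverse state and the entanglement of photon pairs, with one photon undetected and without a model of the two sources. Shifts and tilts of the beams yield the full density operator of the emitted pairs, up to a remainder of weight $1-V$, where $V$ is the fringe visibility. A single visibility, recorded under random shifts and tilts, bounds the negativity and the Schmidt number from below. The sources may be mixed, non-Gaussian, unequal and only partially coherent. We prove that separable sources can imitate the near- and far-field measurements used so far whenever $V\le 1/3$. Our test has no such limit. For Gaussian states that factorize over the transverse axes, we find the exact visibility above which the interferometer can verify entanglement, and we show that our test reaches it.
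\end{abstract}

\maketitle

The transverse positions and momenta of down-converted photons are a standard source of high-dimensional entanglement \cite{walborn}. This entanglement is usually established by counting coincidences in two conjugate planes \cite{howell,edgar}, which calls for a good detector at the wavelength of each photon. Coincidences can be avoided by measuring the coherence of one beam, if the two-photon state is assumed to be pure \cite{just,bhattacharjee}, or by inferring the spontaneous emission from the response of the crystal to a seed beam \cite{damaceno}.

Another route is offered by induced coherence without induced emission \cite{zou}: the signal beams of two weakly pumped crystals interfere once their idler beams are aligned. Hochrainer \emph{et al.}\ used this effect to measure the width of the momentum correlation, assuming identical sources and a Gaussian distribution \cite{hochrainer,lahiri17}. As a goal, they named a measure of continuous-variable entanglement that needs neither the second photon nor a pure state. Since then, the approach has been extended to families of mixed states in finite dimension \cite{lahiri21,lemos,zhan} and, with a known reference source, to arbitrary two-qubit states \cite{rajeev}. The closest work is that of Kundu \emph{et al.}\ \cite{kundu}, who obtained both the position and the momentum width from knife-edge images and violated two entanglement criteria. Their analysis takes both sources to emit the same pure state with Gaussian correlations. In Refs.~\cite{hochrainer,lahiri21,kundu}, the coherence between the sources is fixed by a model, and the overall visibility is divided out as an instrumental factor. Such assumptions about the source can themselves carry much of the weight of an entanglement test \cite{vanenk}.

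In this letter, we remove the source model. We first extend the measurement of a correlation width to a measurement of the entire two-photon state, with an optimal error bound. We then show that the existing measurements cannot verify entanglement without a model if the visibility is $1/3$ or lower. Our main result is a test that passes this limit and quantifies the entanglement of arbitrary sources. Finally, we show that for Gaussian states no test tolerates a lower visibility.

We consider the arrangement of Ref.~\cite{hochrainer}. The idler beam of a crystal NL1 passes through an adjustable element, is aligned with the idler beam of a crystal NL2, and is not detected. The signal beams meet at a beam splitter with relative phase $\phi_0$. We assume that at most one pair is present at a time, that the emission does not depend on the chosen setting, and that the adjustable elements and the signal detection are calibrated.

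We resolve $n=1$ or $2$ transverse axes, with position $x$, wave vector $q$, and $[x,q]=i$ on each axis. The most general state of a pair is
\begin{equation}
\big(\ket{1}\ket{\Psi_1}+\ket{2}\ket{\Psi_2}\big)/\sqrt2 ,
\label{state}
\end{equation}
where $\ket{j}$ labels the signal beam. The unit vectors $\Psi_j$ describe the transverse variables of signal ($S$) and idler ($I$) and an arbitrary environment ($E$), which includes frequency, pump fluctuations and mode-independent idler loss. Unequal emission probabilities $w_1,w_2$ would only multiply all visibilities by the measurable factor $2\sqrt{w_1w_2}$. Source $j$ alone emits the state $\rho_j=\Tr_E\ket{\Psi_j}\bra{\Psi_j}$, with signal marginal $\rho_{jS}$.

Let $T$ be the amplitude transmission operator of the idler element, and $A_j$ that of the signal path from crystal $j$ to a detector. The intensity is (supplementary)
\begin{align}
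I\propto{}&\Tr[A_1^\dagger A_1\rho_{1S}]+\Tr[A_2^\dagger A_2\rho_{2S}]\nonumber\\
&+2\re\big\{e^{i\phi_0}\Tr[(A_2^\dagger A_1\otimes T)X]\big\},
\label{intensity}
\end{align}
where
\begin{equation}
X=\Tr_E\ket{\Psi_1}\bra{\Psi_2}.
\end{equation}
The fringes thus measure $X$, which in general is the state of neither source. We fix the origin of $\phi_0$ so that $V=\Tr X\ge0$. This is the visibility of the empty interferometer. We say that the data show an \emph{apparent state} $\sigma$ if
\begin{equation}
X=V\sigma,\qquad \rho_{1S}=\rho_{2S}=\sigma_S
\label{apparent}
\end{equation}
for a density operator $\sigma$. The models of Refs.~\cite{hochrainer,kundu} have this form. We use it to compare methods, but our bounds on the sources do not assume it.

A shift of a beam by $a$, combined with a tilt that adds the wave vector $b$, is described by
\begin{equation}
D(\xi)=e^{i(b\cdot x-a\cdot q)},\qquad \xi=(a,b).
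\end{equation}
Suppose that both beams from NL1 are displaced in this way and that a detector without spatial resolution collects the whole output beam. By Eq.~(\ref{intensity}), the visibility and the phase of the fringes are the modulus and the argument of
\begin{equation}
\gamma(\xi_S,\xi_I)=\Tr\big[\big(D(\xi_S)\otimes D(\xi_I)\big)X\big].
\end{equation}
The Weyl inversion formula \cite{cahill} then gives
\begin{equation}
X=\int\frac{d\xi_S\,d\xi_I}{(2\pi)^{2n}}\,\gamma(\xi_S,\xi_I)\,D(\xi_S)^\dagger\otimes D(\xi_I)^\dagger .
\label{inversion}
\end{equation}

The visibility tells us how close $X$ is to the emitted state $\bar\rho=(\rho_1+\rho_2)/2$. The operator $\bar\rho-(X+X^\dagger)/2$ is positive and has trace $1-V$ (supplementary). Hence the probability of any two-photon measurement outcome, $0\le M\le1$, obeys
\begin{equation}
\re\Tr[MX]\le\Tr[M\bar\rho]\le\re\Tr[MX]+1-V .
\label{interval}
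\end{equation}
The width $1-V$ cannot be reduced by any other analysis of the signal photons. For each source separately, $\|\rho_j-X\|_1\le\sqrt{2(1-V)}$. These bounds are a general, quantitative form of a positivity argument used for fully coherent two-qubit sources in Ref.~\cite{lahiri21}.

The momentum correlation requires only a small part of these data. With the far-field camera of Ref.~\cite{hochrainer} and a shift of the idler beam alone, the interference term at the pixel $q_S$ is
\begin{equation}
\int\bra{q_S,q_I}X\ket{q_S,q_I}\,e^{-ia\cdot q_I}\,dq_I .
\end{equation}
A Fourier transform in $a$ therefore yields the joint momentum distribution, whatever its shape, with the error bound (\ref{interval}).

At low visibility, the unknown remainder can invalidate an entanglement test. The experiments of Refs.~\cite{hochrainer,kundu} act on the idler with a mask in the near field, $T(x_I)$, or in the far field, $T(q_I)$. For this class we prove the following (supplementary). \emph{For every apparent state $\sigma$ and every $V\le1/3$, two identical separable sources reproduce all detection probabilities with arbitrary accuracy, for all such masks and all measurements on the signal photon.} The constant $1/3$ is the largest for which this holds. We do not doubt that the pairs in Ref.~\cite{kundu} are entangled. The statement shows that for $V\le1/3$ a conclusion of this kind has to rest on information beyond the signal data.

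In order to pass this limit, we shift both beams from NL1 in the same direction and simultaneously tilt them in opposite directions. With $\bar\xi=(a,-b)$ and a scale factor $g>0$, the operation is
\begin{align}
W(\xi)&=D(g\bar\xi)\otimes D(\xi)\nonumber\\
&=e^{ib\cdot(x_I-gx_S)-ia\cdot(q_I+gq_S)} .
\label{W}
\end{align}
Consider first $g=1$ and perfect correlations, $x_I=x_S$ and $q_I=-q_S$. The pair is then unchanged by $W(\xi)$, and the fringes survive arbitrarily large displacements. If, in contrast, the photons are in a product state, each would have to be insensitive to both shifts and tilts on its own, which the uncertainty relation forbids.

In general, the extent to which the fringes survive bounds the amount of entanglement. Let the components of $a$ and $b$ be independent centered Gaussian random numbers with standard deviations $s_a$ and $s_b$, and put $u=s_as_b$. The fringes averaged over this dither have the visibility $\bar v=|\langle\gamma(g\bar\xi,\xi)\rangle|$. Our main result is that, \emph{for arbitrary sources and whenever $|1-g^2|u\le2$,}
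\begin{equation}
K\equiv\Big[1+\frac{1+g^2}{2}\,u\Big]^n\bar v\;\le\sqrt{N_1N_2}\le\sqrt{k_1k_2}.
\label{main}
\end{equation}
Here $N_j=\|\rho_j^\Gamma\|_1$ is the trace norm of the partial transpose, so that $\log_2N_j$ is the logarithmic negativity \cite{vidal}, and $k_j$ is the Schmidt number of the mixed state $\rho_j$ \cite{terhal}. Separable states have $N=k=1$. One visibility therefore certifies a Schmidt number of at least $K$, and a logarithmic negativity of at least $\log_2K$, for at least one of the sources. For $g=1$ there is no restriction on $u$.

A second inequality applies to each source individually. Let $v(\xi)=|\gamma(\bar\xi,\xi)|$ be the visibility at a fixed displacement. Then
\begin{equation}
\int\frac{d\xi}{(2\pi)^n}\,v(\xi)^2\le\min(N_1,N_2)\le\min(k_1,k_2).
\label{volume}
\end{equation}
The left-hand side counts the phase-space cells over which fringes remain visible. It needs no phase reference between different settings, and any part of the integral already gives a valid bound. Equations (\ref{main}) and (\ref{volume}) are derived in the supplementary. Both remain true in the presence of unknown fixed losses, apertures and aberrations in the idler path.

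As an example, take an apparent state in which the components of $x_I-x_S$ and $q_I+q_S$ are independent centered Gaussians with standard deviations $\Delta_x$ and $\Delta_q$. The latter is the width measured in Ref.~\cite{hochrainer}. Put $\delta=\Delta_x\Delta_q$. Since
\begin{equation}
\gamma(\bar\xi,\xi)=Ve^{-(|b|^2\Delta_x^2+|a|^2\Delta_q^2)/2},
\label{gauss}
\end{equation}
the choice $g=1$, $s_a/s_b=\Delta_x/\Delta_q$ gives
\begin{equation}
K=V\Big(\frac{1+u}{1+u\delta}\Big)^n\;\xrightarrow{u\to\infty}\;\frac{V}{\delta^n},
\label{example}
\end{equation}
and the integral in Eq.~(\ref{volume}) equals $V^2/(2\delta)^n$. A Gaussian state with independent axes, $\delta<1$, exchange symmetry and no position--momentum covariances has $N=\delta^{-n}$, whether it is pure or mixed \cite{vidal}. For these states and $V=1$, $K$ converges to the exact value of $N$.

The Gaussian model of the source in Ref.~\cite{kundu} has $1/\Delta_q=108\,\mu$m and $\Delta_x\approx11\,\mu$m, so we take $\delta=0.1$ and $n=2$. Equation (\ref{example}) then verifies entanglement for every $V>0.01$. A dither with $u=20$ corresponds to shifts of about 0.15~mm and tilts of about 17~mrad at 810~nm. At $V=0.3$, where near- and far-field masks verify nothing, it gives $\bar v=1/30$, while separable sources cannot exceed $1/441$. Hence $K=14.7$, and one source has a Schmidt number of at least 15. Equation (\ref{volume}) certifies at least 3 for both.

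It remains to ask how low the visibility can be in principle. Let the apparent state be a product over the axes of two-mode Gaussian states $\omega$. For an entangled $\omega$ with $2\times2$ covariance blocks $\Sigma_S,\Sigma_I,\Sigma_{SI}$, define
\begin{align}
\eta&=\frac{-\det\Sigma_{SI}}{\det\Sigma_S-1/4},\qquad y=\sqrt{\det Y},\nonumber\\
Y&=\Sigma_I-\frac{\det\Sigma_S}{\det\Sigma_S-1/4}\,\Sigma_{SI}^T\Sigma_S^{-1}\Sigma_{SI}.
\label{etay}
\end{align}
The critical visibility is
\begin{equation}
V_c=\prod_{\rm axes}\kappa,\qquad \kappa=\frac{2y+|1-\eta|}{2\max(1,\eta)},
\label{Vc}
\end{equation}
where we set $\kappa=1$ if $\omega$ is separable. \emph{For $V\le V_c$, two identical separable sources reproduce Eq.~(\ref{intensity}) exactly, for all $A_1$, $A_2$ and $T$. For $V>V_c$, the dither test gives $K>1$, after a linear canonical change of the idler coordinates and with a suitable filter in the signal beams} (supplementary). For pure entangled Gaussian states, $\eta=1$ and $y=0$, so that any nonzero visibility suffices. The price is a reduced count rate behind the filter, which we have not optimized.

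Several tools in our derivation come from other settings. Interferometric measurements of the expectation value of a unitary are well known \cite{ekert}. Gaussian averages over displacements underlie the fidelity benchmarks for continuous-variable devices, which Namiki derived by partial transposition and extended to Schmidt numbers \cite{namiki11,namiki16}. The quantity $1/V_c-1$ is a generalized robustness of entanglement \cite{steiner} with one marginal held fixed. Our contribution is to obtain bounds on unknown sources from the cross operator $X$, and to determine the thresholds $1/3$ and $V_c$.

We have shown that single-photon fringes determine the spatial state of photon pairs and quantify their entanglement, without assuming that the sources are pure, Gaussian, identical or fully coherent. The measured absolute visibility takes the place of these assumptions. Our results are theoretical and concern the low-gain regime. Equations (\ref{inversion}) and (\ref{main}) require the displacements to be calibrated including their overall phase, whereas Eq.~(\ref{volume}) does not. The critical visibility of general non-Gaussian states remains open.

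Since the proofs use only the canonical commutation relation, they apply equally to time and frequency, with delays and frequency shifts in place of shifts and tilts. The method could thus serve to certify high-dimensional entanglement in both degrees of freedom when one photon lies outside the range of available detectors.

\clearpage
\subsection{Supplementary Information}

\subsubsection{Theory of the interference pattern}

The idler from NL1 is either transmitted, with amplitude operator $T$, or absorbed. The absorbed part is orthogonal to the emission of NL2. The detection probability for the state (\ref{state}) is therefore proportional to
\begin{align}
&\big\|e^{i\phi_0}(A_1\otimes T)\Psi_1+(A_2\otimes1)\Psi_2\big\|^2\nonumber\\
&\qquad+\big\|\big(A_1\otimes\sqrt{1-T^\dagger T}\big)\Psi_1\big\|^2 .
\end{align}
Expanding the squares gives Eq.~(\ref{intensity}).

We use two properties of $X$ repeatedly. First, for a bounded Hermitian $M$, write $M=|M|^{1/2}\operatorname{sgn}(M)|M|^{1/2}$. The Cauchy--Schwarz inequality applied to $\bra{\Psi_2}M\ket{\Psi_1}$ gives
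\begin{equation}
|\Tr[MX]|^2\le\Tr[|M|\rho_1]\,\Tr[|M|\rho_2].
\label{CS}
\end{equation}
Second, a Hermitian $X$ can be produced by two sources with the same state $\rho$ whenever
\begin{equation}
\rho+X\ge0\quad\text{and}\quad\rho-X\ge0 .
\label{realize}
\end{equation}
To see this, let $\Phi_\pm$ purify $(\rho\pm X)/2$, using orthogonal subspaces of $E$, and take $\Psi_{1,2}=\Phi_+\pm\Phi_-$.

Equation (\ref{interval}) follows from
\begin{equation}
\bar\rho-\frac{X+X^\dagger}{2}=\frac12\Tr_E\ket{\Psi_1-\Psi_2}\bra{\Psi_1-\Psi_2}
\end{equation}
and $\|\Psi_1-\Psi_2\|^2=2(1-V)$. Likewise, $\rho_1-X=\Tr_E\ket{\Psi_1}\bra{\Psi_1-\Psi_2}$ has trace norm at most $\sqrt{2(1-V)}$, and the same argument applies to $\rho_2-X$.

To see that Eq.~(\ref{interval}) is optimal, take $X=V\sigma$ and $\rho=V\sigma+(1-V)\sigma_S\otimes\tau$ with any idler state $\tau$. Condition (\ref{realize}) holds, and Eq.~(\ref{intensity}) does not depend on $\tau$. If $M$ is a nontrivial projector on the idler, choosing $\tau$ in its kernel or in its range attains the two ends of the interval.

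\subsubsection{Derivation of the entanglement bounds}

We treat one axis and choose the unit of length so that $s_a=s_b=\sqrt u$. For a single mode, let $\hat\ell=(x^2+q^2-1)/2$. The average of $D(\xi)$ over a centered Gaussian with variance $w$ in each component is
\begin{equation}
G_w=\frac{1}{1+w/2}\left(\frac{1-w/2}{1+w/2}\right)^{\hat\ell}.
\label{G}
\end{equation}
Indeed, in a coherent state $\ket\alpha$ both operators have the expectation value $(1+w/2)^{-1}\exp[-w|\alpha|^2/(1+w/2)]$, and these values determine a bounded operator. Thus $\|G_w\|=(1+w/2)^{-1}$ for all $w\ge0$, and $G_w\ge0$ for $w\le2$.

Let $\overline W$ be the average of $W(\xi)$. The two operators in the exponent of Eq.~(\ref{W}) satisfy
\begin{equation}
[x_I-gx_S,\;q_I+gq_S]=i(1-g^2).
\end{equation}
For $g\ne1$, division by $\sqrt{|1-g^2|}$ turns them into a canonical pair, up to a sign that does not affect the average. Hence $\overline W$ is unitarily equivalent to $G_{|1-g^2|u}\otimes1$, which is positive because $|1-g^2|u\le2$. For $g=1$, the components of $z=(x_I-x_S,\,q_I+q_S)$ commute, and $\overline W=e^{-u|z|^2/2}$ is again positive.

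Transposition of the signal in the position basis sends $q_S$ to $-q_S$. The commutator becomes $i(1+g^2)$, so the average of $W(\xi)^\Gamma$ is unitarily equivalent to $G_{(1+g^2)u}\otimes1$. For two axes, both averages are tensor products. If $N_j$ is finite, then $\Tr[W\rho_j]=\Tr[W^\Gamma\rho_j^\Gamma]$, and we obtain
\begin{equation}
0\le\Tr[\overline W\rho_j]\le N_j\Big[1+\frac{1+g^2}{2}\,u\Big]^{-n}.
\label{single}
\end{equation}
Since $\bar v=|\Tr[\overline WX]|$, Eq.~(\ref{CS}) with $M=\overline W$ proves the first inequality in Eq.~(\ref{main}). One may choose $u$ and $g$ separately on each axis, in which case the power becomes a product.

A pure state with at most $k$ Schmidt weights $\lambda_i$ has $N=(\sum_i\sqrt{\lambda_i})^2\le k$. As $N$ is convex and lower semicontinuous, the bound extends to mixtures of such states and their limits. This proves $N_j\le k_j$.

For Eq.~(\ref{volume}), set $g=1$ and define, for $z_0\in\mathbb R^{2n}$,
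\begin{equation}
f_{jl}(z_0)=\Big(\frac{u}{2\pi}\Big)^n\bra{\Psi_l}e^{-u|z-z_0|^2/2}\ket{\Psi_j}.
\end{equation}
The exponential differs from $\overline W$ only by conjugation with an idler displacement, which does not change $N_j$. Equation (\ref{single}) therefore implies
\begin{equation}
f_{jj}(z_0)\le N_j/(2\pi)^n .
\label{density}
\end{equation}
Moreover, $\int f_{jj}\,dz_0=1$, and $|f_{12}|^2\le f_{11}f_{22}$ by Eq.~(\ref{CS}). The Fourier transform of $f_{12}$ is $\gamma(\bar\xi,\xi)e^{-|\xi|^2/2u}$. By Plancherel's theorem,
\begin{align}
\int\frac{d\xi}{(2\pi)^{2n}}\,v(\xi)^2e^{-|\xi|^2/u}&=\int|f_{12}|^2dz_0\nonumber\\
&\le\frac{\min(N_1,N_2)}{(2\pi)^n}.
\end{align}
Monotone convergence for $u\to\infty$ gives Eq.~(\ref{volume}).

Fixed imperfections in the idler path change $T=D(\xi)$ to $B_2^\dagger D(\xi)B_1$, with unknown operators satisfying $\|B_j\|\le1$. This leaves the mean intensity unchanged and replaces $\Psi_j$ by $B_j\Psi_j$ in $\gamma$. Neither the norm of the vector nor the trace norm of the partial transpose can increase under this replacement, so both proofs still apply.

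The statistical error of $\bar v$ does not depend on the dimension. Fix $\phi_0$ in advance, draw $\xi$ anew in each trial, and assign $\pm1$ to the two output ports. The expected value is at most $\bar v$. By Hoeffding's inequality, the mean of $m$ independent detections exceeds $\bar v+\sqrt{2\ln(1/p)/m}$ with probability at most $p$.

\subsubsection{Limit of near- and far-field measurements}

Let $r(x)=\bra{x}\sigma\ket{x}_I$ and $\tilde r(q)=\bra{q}\sigma\ket{q}_I$. These are integrable functions whose values are positive trace-class operators on the signal, and both integrate to $\sigma_S$. Choose a unit of length and $0<\epsilon\le1/\sqrt2$. Let $\chi_x$ be the idler wave packet of minimum uncertainty centered at $(x,0)$ in phase space, with position width $\epsilon$. Let $\tilde\chi_q$ be the one centered at $(0,q)$, with momentum width $\epsilon$. All widths are standard deviations. Let $\tau$ be the centered thermal state with width $1/(2\epsilon)$ in both variables. The three states
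\begin{align}
\sigma_x&=\int r(x)\otimes\ket{\chi_x}\bra{\chi_x}\,dx,\nonumber\\
\sigma_q&=\int\tilde r(q)\otimes\ket{\tilde\chi_q}\bra{\tilde\chi_q}\,dq,\\
\sigma_0&=\sigma_S\otimes\tau\nonumber
\end{align}
are separable and have the signal marginal $\sigma_S$. We take
\begin{equation}
\rho=\tfrac13(\sigma_x+\sigma_q+\sigma_0),\quad X=V(\sigma_x+\sigma_q-\sigma_0),
\end{equation}
which satisfy condition (\ref{realize}) for $V\le1/3$.

Every $\tilde\chi_q$ has the same position distribution as $\tau$. For a near-field mask, the contributions of $\sigma_q$ and $\sigma_0$ thus cancel. For any signal operator $A$,
\begin{equation}
\Tr[(A\otimes T)X]=V\int T(x)\Tr[A\,r_\epsilon(x)]\,dx ,
\end{equation}
where $r_\epsilon$ is $r$ convolved with a Gaussian of width $\epsilon$. The apparent state gives the same expression with $r$ in place of $r_\epsilon$. For $\|A\|\le1$ and $|T|\le1$, the difference is at most $\int\|r_\epsilon-r\|_1dx$, which tends to zero with $\epsilon$, independently of $A$ and $T$. For a far-field mask, $\sigma_x$ cancels against $\sigma_0$ in the same way. This proves the statement in the main text.

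To show that $1/3$ is the largest such constant, let $P$ and $Q$ project onto $x_I-x_S\in O_x$ and $q_I+q_S\in O_q$, where $O_x$ and $O_q$ are open sets. The value of $\Tr[PX]$ is determined by near-field masks and a near-field camera, and that of $\Tr[QX]$ by their far-field counterparts. The projectors commute, so $R=2P+2Q-1$ satisfies $|R|=1+2PQ$. For $u\to\infty$, the densities $f_{jj}$ converge weakly to the distribution of $z$. Equation (\ref{density}) then gives $\Tr[PQ\rho_j]\le|O_x||O_q|/(2\pi)^n$ for separable sources. By Eq.~(\ref{CS}), these obey
\begin{equation}
|\Tr[RX]|\le1+2|O_x||O_q|/(2\pi)^n .
\label{twoplane}
\end{equation}
For the state of Eq.~(\ref{gauss}), take centered cubes with half-sides $\delta^{-1/4}\Delta_x$ and $\delta^{-1/4}\Delta_q$. As $\delta\to0$, the left-hand side tends to $3V$ and the right-hand side to 1. Hence, for any $V>1/3$, a sufficiently correlated state violates Eq.~(\ref{twoplane}).

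\subsubsection{Evaluation of the critical visibility}

\emph{Normal form.} Consider an axis on which $\omega$ is entangled. We choose coordinates in which the means vanish and $\Sigma_S=\nu\openone$. Then $\nu>1/2$, since otherwise the signal would be pure and $\omega$ a product state. Let $\psi_\nu$ be the pure Gaussian state with covariance blocks $\nu\openone$, $\nu\openone$ and $cZ$, where $c=\sqrt{\nu^2-1/4}$ and $Z=\operatorname{diag}(1,-1)$. We obtain $\omega$ from $\psi_\nu$ by multiplying $(x_I,q_I)^T$ by $L=\Sigma_{SI}^TZ/c$ and adding Gaussian noise of covariance $Y=\Sigma_I-\nu LL^T$. This $Y$ and $\eta=\det L$ agree with Eq.~(\ref{etay}).

With $J$ the $2\times2$ symplectic form, the Schur complement of the uncertainty relation for $\omega$ is
\begin{align}
&\Sigma_I+\tfrac i2J-\Sigma_{SI}^T\big(\nu+\tfrac i2J\big)^{-1}\Sigma_{SI}\nonumber\\
&\qquad=Y+\tfrac i2(1-\eta)J\ge0 .
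\end{align}
This is the condition for $(L,Y)$ to define a quantum channel \cite{holevo}, and it implies $y\ge|1-\eta|/2$. Gaussian states with $\det\Sigma_{SI}\ge0$ are separable \cite{simon}, so $\eta>0$.

For $y>0$, a linear canonical change of the idler coordinates makes $Y=y\openone$. The matrix $L/\sqrt\eta$ is symplectic and can be absorbed into the pure state. Thus
\begin{equation}
\omega=(\id\otimes\Lambda_{\eta,y})(\ket\psi\bra\psi),
\end{equation}
where $\psi$ differs from $\psi_\nu$ by an idler unitary. The channel $\Lambda_{\eta,y}$ acts on Wigner functions of $\zeta=(x_I,q_I)$ with the kernel
\begin{equation}
(2\pi y)^{-1}\exp\big(-|\zeta'-\sqrt\eta\,\zeta|^2/2y\big).
\label{kernel}
\end{equation}
For $y=0$ we have $\eta=1$ and $Y$ has rank at most one. The same steps then give a channel that only adds noise, whose covariance can be made as small as we like by the choice of coordinates.

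\emph{Verification for $V>V_c$.} Place the same filter $F$, with $\|F\|\le1$, in both signal beams ahead of the dither. By Eq.~(\ref{apparent}), it has the same transmission for both sources. The transmitted photons show an apparent state proportional to $F\sigma F^\dagger$, at the same $V$. A local filter cannot create entanglement, so $K>1$ still excludes separable sources.

Write $\psi=\sum_i\sqrt{\lambda_i}\ket{e_i}\ket{e_i'}$. All $\lambda_i$ are positive, and both sets of Schmidt modes are complete. Since $(\ket{e_l}\bra{e_i}\otimes1)\psi=\sqrt{\lambda_i}\ket{e_l}\ket{e_i'}$, filters of finite rank can bring $\psi$ arbitrarily close to any pure state after normalization. We approximate $\psi_{\nu'}$ with large $\nu'$ and set $g=\sqrt\eta$. The filter commutes with the idler channel. Behind the channel, the Wigner function of $\psi_{\nu'}$ gives the pair $(x_I-gx_S,\,q_I+gq_S)$ the covariance
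\begin{equation}
Y+2\eta\big(\nu'-\sqrt{\nu'^2-1/4}\big)\openone\;\xrightarrow{\nu'\to\infty}\;Y .
\end{equation}
As $\overline W$ is bounded, the factor that this axis contributes to $K/V$ at fixed $u$ can be brought arbitrarily close to
\begin{equation}
\frac{1+(1+\eta)u/2}{1+uy}.
\end{equation}
For $\eta\ne1$, the allowed choice $u=2/|1-\eta|$ makes this equal to $1/\kappa$. For $\eta=1$, it tends to $1/\kappa$ as $u\to\infty$, and it diverges if $y=0$. An axis with separable $\omega$ is neither filtered nor dithered and contributes the factor 1. Hence $K$ approaches $V/V_c>1$.

\emph{Separable sources for $V\le V_c$.} The case $V=0$ is realized by $\rho=\sigma_S\otimes\tau$, so we may assume $y>0$. The channel $\mathcal E_\eta=\Lambda_{\eta,(1+\eta)/2}$ measures the idler and prepares it anew,
\begin{equation}
\mathcal E_\eta(\tau)=\int\frac{d^2\alpha}{\pi}\bra\alpha\tau\ket\alpha\,\ket{\sqrt\eta\,\alpha}\bra{\sqrt\eta\,\alpha}.
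\end{equation}
Its output is always separable from the signal, and further noise does not change this. Since $\omega$ is entangled, it follows that $y<(1+\eta)/2$. We show that
\begin{equation}
\mathcal E_\eta-\kappa\,\Lambda_{\eta,y}\quad\text{is completely positive.}
\label{CP}
\end{equation}
For pure loss, $-\log_2\kappa$ is the known two-way capacity \cite{plob}. We claim no priority for Eq.~(\ref{CP}) as a statement about channels, and we give a direct proof in three steps.

First, consider the loss channel $\mathcal L_t=\Lambda_{t,(1-t)/2}$ with $0<t<1$. It consists of the isometry $U\ket\alpha=\ket{\sqrt t\,\alpha}\ket{\sqrt{1-t}\,\alpha}$, after which the second output is discarded. For two-photon vectors $\varphi$ and $\theta$, put $h(\alpha)=\bra\varphi(1\otimes\ket{\sqrt t\,\alpha}\bra\alpha)\ket\theta$. For a unit vector $e$ of the second output, the completeness of coherent states and the Cauchy--Schwarz inequality give
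\begin{align}
|\bra{\varphi,e}U\ket\theta|^2&=\Big|\int\frac{d^2\alpha}{\pi}\,h(\alpha)\,\langle e\ket{\sqrt{1-t}\,\alpha}\Big|^2\nonumber\\
&\le\frac{1}{1-t}\int\frac{d^2\alpha}{\pi}\,|h(\alpha)|^2 .
\end{align}
The supremum of the left-hand side over $e$ is $\bra\varphi(\id\otimes\mathcal L_t)(\ket\theta\bra\theta)\ket\varphi$. The last integral is the same expression with $\mathcal E_t$ in place of $\mathcal L_t$. Hence $\mathcal E_t-(1-t)\mathcal L_t$ is completely positive.

Second, let $\eta\le1$. We use the decomposition into amplification and loss of Ref.~\cite{rosati}. Put $t=(1+\eta)/2-y=1-\kappa$, so that $0<t\le\eta$ and $t<1$. Let $\mathcal A=\Lambda_{\eta/t,\,(\eta/t-1)/2}$, which is an amplifier, or the identity if $t=\eta$. The rule
\begin{equation}
\Lambda_{\eta_2,y_2}\circ\Lambda_{\eta_1,y_1}=\Lambda_{\eta_1\eta_2,\;\eta_2y_1+y_2}
\end{equation}
gives $\mathcal L_t\circ\mathcal A=\Lambda_{\eta,y}$ and $\mathcal E_t\circ\mathcal A=\mathcal E_\eta$. Composing the result of the first step with $\mathcal A$ proves Eq.~(\ref{CP}).

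Third, let $\eta>1$. The pair $(1/\eta,\,y/\eta)$ satisfies the conditions of the second step and has the same $\kappa$. Exchanging the arguments of the kernel (\ref{kernel}) shows that the adjoint of $\Lambda_{1/\eta,\,y/\eta}$ is $\eta\Lambda_{\eta,y}$, and that the adjoint of $\mathcal E_{1/\eta}$ is $\eta\mathcal E_\eta$. Taking adjoints preserves complete positivity, which proves Eq.~(\ref{CP}) in this case as well.

The state $\omega'=(\id\otimes\mathcal E_\eta)(\ket\psi\bra\psi)$ is therefore separable, has the same signal marginal as $\omega$, and satisfies $\omega'\ge\kappa\omega$. On an axis with separable $\omega$ we take $\omega'=\omega$. The product $\rho$ of the states $\omega'$ over the axes obeys $\rho\ge V_c\sigma$ and $\rho_S=\sigma_S$. For $V\le V_c$, condition (\ref{realize}) holds with $X=V\sigma$. Two sources in the separable state $\rho$ then satisfy Eq.~(\ref{apparent}) exactly, which completes the proof of Eq.~(\ref{Vc}).

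\end{document}
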